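# Zero modes, stability and long-range forces on brane intersections in anti-de Sitter spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bulk fields on a 3-brane formed by $n$ codimension-one branes that meet at arbitrary angles in AdS$_{4+n}$. Without solving the non-separable Kaluza-Klein problem, we derive in closed form the leading long-distance effect of the continuum, for every $n$ and all angles. For spin-two exchange the relative correction to Newton's law is $(\sum_i|\mathbf v_i|^2+|\sum_i\mathbf v_i|^2)L^2/3r^2$, where $L$ is the AdS radius and the $\mathbf v_i$ are the normalized edges of the brane pyramid. This replaces the earlier six-dimensional estimate $L^5/r^5$. We also sharpen the known localization conditions. For scalars we find a necessary and sufficient condition for a stable zero mode, with one range of couplings left out when $n\ge4$. For a six-dimensional fermion with reflecting boundary conditions, we count the chiral families as a function of the intersection angle. For vector fields we show that localization by masses or curvature couplings always makes the energy unbounded below.

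## I. Introduction

A world with infinite extra dimensions looks four-dimensional when two requirements are met. Each bulk field must have a normalizable zero mode with no instability accompanying it, and the Kaluza-Klein (KK) continuum must couple weakly to matter on the brane. Randall and Sundrum showed that gravity meets both on a single brane in AdS$_5$ [1].

With more extra dimensions, the 3-brane can be placed where several codimension-one branes cross. Orthogonal arrays were constructed in Ref. [2], arrays at general angles in Ref. [3], and a ten-dimensional version in Ref. [4]; see also Ref. [5]. Flachi and Minamitsuji [6] put scalars, fermions and vectors on the six-dimensional background. They looked for zero modes that depend only on the warp factor, and found relations among masses and curvature couplings under which these exist. Freitas, Alencar and Landim [7] extended the vector construction to any codimension and showed that its transverse sector has no tachyons.

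Much less is known about the continuum, because the mode equation and the junction conditions do not separate in common coordinates. In Ref. [3] the correction to the Newtonian potential in six dimensions was estimated to fall as $L^5/r^6$. Ref. [6] adopted the corresponding estimate for the KK couplings, and noted that precise statements would require solving integral equations numerically.

The single-brane case provides a standard of comparison. There a scalar zero mode requires one relation between bulk and brane masses [8], and the same tuning gives a massless vector [9,10]. The KK modes are Bessel functions, and the Newtonian potential is multiplied by $1+2L^2/3r^2$ [11].

Our aim is to reach this level of precision for intersections. After describing the geometry in Sec. II, we analyze the zero modes in Sec. III with no ansatz for their shape. Some of the solutions allowed in Ref. [6] turn out to be absent, new fermion modes appear, and the vector modes of Refs. [6,7] are shown to come with a ghost. Sec. IV contains the main result, Eqs. (27)–(30), which give the low-mass weight of the continuum and the force that it mediates. Back reaction is neglected throughout.

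## II. Intersecting Branes in AdS

We use the backgrounds of Refs. [2,3] with a Minkowski 3-brane, and set $L=1$. The bulk consists of $2^n$ copies of one patch, glued by reflections. On that patch

$$
ds^2=w^{-2}\left(\eta_{\mu\nu}dx^\mu dx^\nu-d\mathbf z^2\right),\qquad w=1+\mathbf e\cdot\mathbf z ,\tag{1}
$$

where $\mathbf e$ is a unit vector and $\mathbf z$ lies in the cone

$$
K=\{\mathbf z\in\mathbb R^n:\ \mathbf n_i\cdot\mathbf z>0,\ i=1,\dots,n\}.\tag{2}
$$

The unit normals $\mathbf n_i$ are linearly independent. The codimension-one branes are the faces $F_i$ of $K$, and the 3-brane is the apex. The tension of $F_i$ is proportional to $c_i=\mathbf e\cdot\mathbf n_i$. We take $c_i\ge0$, so that $\sum_ic_i>0$.

We also assume that $\mathbf e\cdot\mathbf z>0$ along each edge of $K$, which makes the four-dimensional Planck mass finite. The edge vectors $\mathbf v_1,\dots,\mathbf v_n$ are normalized by $\mathbf e\cdot\mathbf v_i=1$. The model of Refs. [3,6] has $n=2$. If its 4-branes make angles $\alpha_1$ and $\alpha_2$ with $\mathbf e=(1,0)$, then

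$$
\mathbf v_1=(1,\tan\alpha_1),\qquad \mathbf v_2=(1,-\tan\alpha_2),\qquad \alpha\equiv\alpha_1+\alpha_2<\pi .\tag{3}
$$

We write $\rho=|\mathbf z|$ and $w=1+\rho\cos\theta$. The part of $K$ with $\rho<R$ is $K_R$, and the section $\rho=1$ is $\Sigma$. Two properties of the geometry will be used repeatedly. First, $\cos\theta$ is bounded away from zero on $\Sigma$, so $w$ is comparable to $1+\rho$. Second, any function of $\rho$ alone has zero normal derivative on every face.

The letter $C$ denotes a positive constant that may change from line to line.

## III. Bulk Fields and Their Zero Modes

### A. Scalars

Consider a scalar of mass $M_s$ and curvature coupling $\xi$, even under the reflections. Setting $\phi=w^{(n+2)/2}f(\mathbf z)\varphi(x)$ gives the mode problem

$$
\left(-\nabla^2+\frac{\tilde M^2}{w^2}\right)f=m^2f\ \ \text{in }K,\qquad
\mathbf n_i\cdot\nabla f+\frac{h\,c_i}{w}f=0\ \ \text{on }F_i ,\tag{4}
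$$

with

$$
h=\frac{n+2}{2}\left(1-\frac{\xi}{\xi_c}\right),\qquad \tilde M^2=M_s^2+\frac{n+4}{2}\,h,\qquad \xi_c=\frac{n+2}{4(n+3)} .\tag{5}
$$

For $n=2$ these are the equation and junction conditions of Ref. [6]. As in those junction conditions, we include no contact term where the branes cross. The curvature produces no such term if $\xi=0$ or if the branes are orthogonal. Transverse traceless gravitons obey the same equations with $M_s=\xi=0$ [2,3].

We impose the Breitenlohner-Freedman bound $\tilde M^2\ge-1/4$, which is the reality condition of Ref. [6], and define $b\ge-1/2$ by $\tilde M^2=b(b+1)$.

The mass operator in Eq. (4) is defined by the quadratic form

$$
q[f]=\int_K\left(|\nabla f|^2+\frac{\tilde M^2f^2}{w^2}\right)-h\sum_ic_i\int_{F_i}\frac{f^2}{w},\qquad f\in H^1(K).\tag{6}
$$

There are no tachyons precisely when $q\ge0$. For any real $a$, an integration by parts gives

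$$
q[f]=\int_K\left|\nabla f+\frac{a\,\mathbf e f}{w}\right|^2+\big[\tilde M^2-a(a+1)\big]\int_K\frac{f^2}{w^2}+(a-h)\sum_ic_i\int_{F_i}\frac{f^2}{w}.\tag{7}
$$

Let $\epsilon=\tilde M^2-h(h+1)$. If $\epsilon=0$, the choice $a=h$ shows that $q\ge0$ and that the only possible zero mode is $w^{-h}$. This function is normalizable exactly when $h>n/2$.

Conversely, suppose that $q\ge0$ and that some normalizable zero mode $f_0$ exists. Since $|f_0|$ also minimizes $q$, we may take $f_0\ge0$. We show that $\epsilon=0$ in two ranges of $h$.

If $h\le b$, take $a=b$ in Eq. (7). The middle term vanishes and the other two are non-negative. The first forces $f_0\propto w^{-b}$, and the last then forces $h=b$. Hence $\epsilon=0$.

If $h\ge n/2-2$, let $\zeta(s)$ be a smooth non-increasing function equal to $1$ for $s\le1$ and to $0$ for $s\ge2$. The function $w^{-h}\zeta(\rho/R)$ obeys the junction conditions. The differential operator in Eq. (4) maps it to $\epsilon\,w^{-h-2}\zeta(\rho/R)$, plus a term of size $R^{-h-2}$ supported in $R<\rho<2R$. The result must be orthogonal to $f_0$, so the Cauchy-Schwarz inequality gives

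$$
|\epsilon|\int_Kw^{-h-2}\zeta(\rho/R)f_0\le C\,R^{\,n/2-h-2}\left(\int_{\rho>R}f_0^2\right)^{1/2}.\tag{8}
$$

As $R\to\infty$ the right side tends to zero, while the integral on the left is positive and non-decreasing. Again $\epsilon=0$.

For $n\le3$ the two ranges cover all $h$, because $n/2-2\le-1/2\le b$. We have therefore obtained the following criterion.

*For $n\le3$, a normalizable zero mode with no tachyon exists if and only if*

$$
\tilde M^2=h(h+1),\qquad \nu\equiv h-\frac n2>0 .\tag{9}
$$

*The mode is then unique and proportional to $w^{-h}$. For $n\ge4$ the same holds outside the range $b<h<n/2-2$.*

In terms of the couplings, Eq. (9) reads

$$
M_s^2=4(n+3)^2\,\xi(\xi-\xi_c),\qquad \xi<\frac1{2(n+3)} .\tag{10}
$$

The angles do not enter. For $n=2$ the allowed range is $\xi<1/10$. On the second branch $\xi\ge2/5$ listed in Ref. [6], one has $\epsilon=0$ and $h\le-2$, so there is no normalizable zero mode.

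For $h>n/2$, the tuning is also the exact boundary of stability. If $\epsilon>0$, Eq. (7) gives $q>0$. If $\epsilon<0$, then $q[w^{-h}]=\epsilon\int_Kw^{-2h-2}<0$.

### B. Fermions

Here we take $n=2$ and an eight-component Dirac field $\Psi=w^{5/2}\psi$, with $\Gamma^\mu=\gamma^\mu\otimes1$ and $\Gamma^j=i\gamma_5\otimes\sigma^j$. We use a Hermitian version of the coupling of Ref. [6] to the gradient of the warp factor,

$$
\mathcal L=\bar\psi\left(i\gamma^\mu\partial_\mu-\gamma_5\sigma^j\partial_j+\kappa\,\sigma^j\partial_j\ln w\right)\psi,\qquad \kappa>0 .\tag{11}
$$

Reflection in $F_i$ acts on the spinor by $\pm i\,\mathbf n_i\cdot\boldsymbol\Gamma$. We choose the same parity on both branes and impose $i\,\mathbf n_i\cdot\boldsymbol\Gamma\,\psi=\psi$, which sets the normal current to zero.

A zero mode with $\gamma_5=\mp1$ has a two-component profile $w^{\mp\kappa}g$, where

$$
\sigma^j\partial_jg=0\ \ \text{in }K,\qquad \mathbf n_i\cdot\boldsymbol\sigma\,g=\pm g\ \ \text{on }F_i .\tag{12}
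$$

The upper signs refer to left-handed modes. The profiles of Ref. [6] correspond to constant $g$. These do not satisfy both reflection conditions, since $\mathbf n_1\cdot\boldsymbol\sigma$ and $\mathbf n_2\cdot\boldsymbol\sigma$ have no common eigenvector.

To find all solutions, measure the polar angle $\vartheta\in(0,\alpha)$ from one brane. Eq. (12) becomes $\rho\,\partial_\rho g=-i\sigma^3\partial_\vartheta g$, with $g_2=\pm ig_1$ at $\vartheta=0$ and $g_2=\mp ie^{i\alpha}g_1$ at $\vartheta=\alpha$. With these conditions $-i\sigma^3\partial_\vartheta$ is self-adjoint, and its eigenvalues solve $e^{i(2\lambda+1)\alpha}=-1$. Expanding in its orthogonal eigenfunctions gives the general solution

$$
g=\sum_{j\in\mathbb Z}a_j\,\rho^{\lambda_j}\begin{pmatrix}e^{i\lambda_j\vartheta}\\ \pm ie^{-i\lambda_j\vartheta}\end{pmatrix},\qquad \lambda_j=\frac{(2j+1)\pi}{2\alpha}-\frac12 .\tag{13}
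$$

Since $w$ is comparable to $1+\rho$, the squared norm of the mode is comparable to

$$
\sum_j|a_j|^2\int_0^\infty\rho^{2\lambda_j+1}(1+\rho)^{\mp2\kappa}\,d\rho .
$$

Only terms with $-1<\lambda_j<\pm\kappa-1$ can occur. Because $\alpha<\pi$, we have $\lambda_j<-1$ for $j<0$ and $\lambda_j>0$ for $j\ge0$.

*Thus there are no right-handed zero modes, and the number of left-handed ones is*

$$
N=\#\{\,j\ge0:\ (2j+1)\pi<(2\kappa-1)\alpha\,\}.\tag{14}
$$

One bulk fermion yields exactly three chiral families when $5\pi<(2\kappa-1)\alpha\le7\pi$. For orthogonal branes this is $11/2<\kappa\le15/2$. The $j$th profile vanishes as $\rho^{\lambda_j}$ at the apex and decays as $\rho^{\lambda_j-\kappa}$ far from it.

This type of counting goes back to Aharonov and Casher [12], and angular momentum has served as a family index on rotationally symmetric defects [13]. In the present case the intersection angle controls the number of families.

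### C. Gauge Bosons

Consider a vector field with a Maxwell term and arbitrary local mass terms that respect four-dimensional Poincaré invariance. These include the couplings $\chi RA^2$ and $\tau R^{MN}A_MA_N$ of Refs. [6,7]. After absorbing metric factors, call the mass coefficient of the four-dimensional components $\mathcal M(\mathbf z)$, and that of the extra components $\mathcal M_{jk}(\mathbf z)$. Both are smooth inside $K$ and may contain delta functions on the branes.

A normalizable transverse zero mode $A_\mu=u(\mathbf z)V_\mu(x)$ satisfies

$$
\int_K\left(w^{-n}|\nabla u|^2+\mathcal Mu^2\right)=0,\qquad \int_Kw^{-n}u^2<\infty .\tag{15}
$$

For $n=2$, the function $f=u/w$ obeys Eq. (4) with $h=1-10\chi-\tau$ and $\tilde M^2=M_A^2+2-30\chi-5\tau$ [6]. By Eq. (9), a zero mode with no transverse tachyon exists if and only if

$$
M_A^2=(10\chi+\tau)^2+2\tau,\qquad 10\chi+\tau<0 .\tag{16}
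$$

The further branch $10\chi+\tau>3$ of Ref. [6] is absent.

The mass terms break gauge invariance, so the remaining components cannot be gauged away, and stability must be checked for them too. Take initial data with $A_0=0$ and zero electric field. These satisfy Gauss's law, and their canonical energy is

$$
E=\int d^3x\,d^nz\left[\tfrac14w^{-n}F_{IJ}F_{IJ}+\tfrac12\mathcal MA_aA_a+\tfrac12\mathcal M_{jk}A_jA_k\right],\tag{17}
$$

where $a=1,2,3$ and $I=(a,j)$.

Since $\int_Kw^{-n}$ diverges, the profile $u$ is not constant. We can therefore choose a smooth vector field $\mathbf B(\mathbf z)$, compactly supported away from all branes, such that $I_1=\int_Kw^{-n}\mathbf B\cdot\nabla u>0$. For any nonzero real wave packet $\Theta(\mathbf x)$, set

$$
A_a=u\,\partial_a\Theta,\qquad A_j=s\,\Theta B_j .
$$

Then $F_{ab}=0$, $F_{aj}=(sB_j-\partial_ju)\partial_a\Theta$ and $F_{jk}=s\Theta(\partial_jB_k-\partial_kB_j)$. The terms in $E$ independent of $s$ cancel by Eq. (15). What remains is

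$$
E=-sI_1\int d^3x\,|\nabla\Theta|^2+\frac{s^2}2\int d^3x\left(I_2|\nabla\Theta|^2+I_3\Theta^2\right).\tag{18}
$$

Here $I_2=\int w^{-n}|\mathbf B|^2$ and $I_3=\int\left[\frac12w^{-n}(\partial_jB_k-\partial_kB_j)^2+\mathcal M_{jk}B_jB_k\right]$ are finite. The energy is negative for small $s>0$, and rescaling $\Theta$ makes it as negative as we please.

*Whenever mass terms or curvature couplings produce a normalizable massless vector, the energy is unbounded below.*

That a negative vector mass term can make the longitudinal mode a ghost is familiar from cosmology [14]. Here the ghost is forced by localization itself, and it persists at arbitrarily long wavelengths. For a packet of momentum $k\ll1$, taking $s$ to be a small multiple of $k^2$ gives $E\le-Ck^2\int|\nabla\Theta|^2$. This is of the same order as the energy of a transverse wave of equal amplitude, so an ultraviolet cutoff does not remove it.

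The argument used only Eq. (15) and $\nabla u\neq0$. It therefore applies also to thick branes and to the local five-dimensional actions of Refs. [9,10].

A different obstruction to bulk vectors and spinors was given in Ref. [15], by requiring the stress tensor of the zero mode to be compatible with a warped ansatz for the Einstein equations. Eq. (18) holds already for a probe field and needs no such requirement.

## IV. The Kaluza-Klein Continuum

We now assume Eq. (9), with any $n\ge1$. The graviton is the case $\nu=1$. Instead of constructing individual KK modes, we compute their summed effect from the late-time heat kernel at the intersection.

### A. The heat kernel

Put $f=w^{-h}\psi$ and define

$$
\langle\psi,\phi\rangle=\int_Kw^{-2h}\psi\phi,\qquad \|\psi\|^2=\langle\psi,\psi\rangle,\qquad \mathcal E(\psi)=\int_Kw^{-2h}|\nabla\psi|^2 .
$$

By Eq. (7), $q=\mathcal E$. The mass operator becomes $H=-\nabla^2+2hw^{-1}\mathbf e\cdot\nabla$ with Neumann conditions, and its zero mode is constant. The heat semigroup $P_t=e^{-tH}$ preserves positivity and constants, and so does not increase the supremum norm $\|\cdot\|_\infty$. We write $\psi^\perp$ for the part of $\psi$ orthogonal to the constants.

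Let $\Omega$ be the simplex with vertices $\mathbf v_i$, and $|\Omega|$ its $(n-1)$-volume, equal to $1$ when $n=1$. The geometry enters through two numbers,

$$
Z=\langle1,1\rangle=|\Omega|\,B(n,2\nu),\qquad \omega=\int_\Sigma\frac{d\Sigma}{(\cos\theta)^{2h}}=\int_\Omega|\mathbf v|^{2\nu}\,d^{n-1}v ,\tag{19}
$$

where $B$ is the beta function. The first formula follows by slicing $K$ at constant $w$. The second follows by central projection, under which $\cos\theta=1/|\mathbf v|$ and $d\Sigma=|\mathbf v|^{-n}d^{n-1}v$. The measure satisfies

$$
w^{-2h}d^nz\le(\cos\theta)^{-2h}\rho^{-1-2\nu}\,d\rho\,d\Sigma ,\tag{20}
$$

and the ratio of the two sides increases to one as $\rho\to\infty$.

Let $p_t(\mathbf z,\mathbf z')$ be the kernel of $P_t$, and $d\mu(m)$ the sum of $|f(0)|^2$ over normalized modes with mass in $dm$. Then

$$
p_t(0,0)=\int e^{-m^2t}d\mu(m),\qquad V(r)=\frac1{4\pi r}\int e^{-mr}d\mu(m),\tag{21}
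$$

where $V$ is the static Green function between two points of the 3-brane. The zero mode contributes the weight $1/Z$ at $m=0$.

We need two standard facts about uniformly elliptic operators in divergence form with bounded measurable coefficients [16]:

- Weak solutions of the elliptic equation with a bounded source are locally bounded.
- Non-negative solutions of the heat equation are continuous and obey the parabolic Harnack inequality.

Both hold up to the boundary of $K$, apex included. Indeed, a convex cone can be flattened to a half-space by a bi-Lipschitz map, and Neumann solutions then extend by even reflection.

For $\psi\ge0$ and $t\le1$, the Harnack inequality states that $P_t\psi(0)\le CP_{2t}\psi(\mathbf z)$ for all $\mathbf z\in K_{\sqrt t}$. Averaging over $\mathbf z$ and using the symmetry of $P_{2t}$ gives

$$
p_t(0,\cdot)\le Ct^{-n/2}P_{2t}\mathbf 1_{K_{\sqrt t}}\le Ct^{-n/2},\qquad t\le1 .\tag{22}
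$$

### B. Two decay estimates

The first estimate bounds the rate at which a bounded function relaxes to a constant. We follow the method of Nash and weak Poincaré inequalities [17].

Let $\bar\psi$ be the average of $\psi$ over $K_2$. Hardy's inequality states that

$$
\int_1^\infty g^2\rho^{-3-2\nu}d\rho\le\frac1{(1+\nu)^2}\int_1^\infty(\partial_\rho g)^2\rho^{-1-2\nu}d\rho\qquad\text{if }g(1)=0 .
$$

Apply it along each ray to $g=(1-\zeta(\rho))(\psi-\bar\psi)$, and use the ordinary Poincaré inequality on the bounded convex set $K_2$. The result is

$$
\|w^{-1}(\psi-\bar\psi)\|^2\le C\,\mathcal E(\psi).\tag{23}
$$

The region $w>R$ has measure at most $CR^{-2\nu}$. Splitting the integral at $w=R$ gives, for every $R>0$,

$$
\|\psi^\perp\|^2\le\|\psi-\bar\psi\|^2\le CR^2\,\mathcal E(\psi)+CR^{-2\nu}\|\psi\|_\infty^2 .
$$

Optimizing over $R$, we find $\mathcal E(\psi)\ge C^{-1}\|\psi^\perp\|^{2+2/\nu}\|\psi\|_\infty^{-2/\nu}$. The function $y(t)=\|P_t\psi^\perp\|^2$ therefore obeys

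$$
\dot y=-2\mathcal E(P_t\psi)\le-C^{-1}y^{1+1/\nu}\|\psi\|_\infty^{-2/\nu}.
$$

Integration yields

$$
\|P_t\psi^\perp\|\le C\,t^{-\nu/2}\|\psi\|_\infty .\tag{24}
$$

The second estimate says that a source of zero total charge decays faster. Let $g$ be bounded and supported in some $K_R$, with $\langle1,g\rangle=0$. By Eq. (23), $|\langle g,\phi\rangle|\le C\mathcal E(\phi)^{1/2}$. The Riesz theorem then provides a function $\eta$ with $\mathcal E(\eta)<\infty$ and

$$
\int_Kw^{-2h}\nabla\eta\cdot\nabla\phi=\langle g,\phi\rangle\qquad\text{whenever }\mathcal E(\phi)<\infty .
$$

By local boundedness, $|\eta|\le M$ on $K_R$ for some $M$. The test functions $\phi=\max(\pm\eta-M,0)$ vanish on $K_R$, so the last equation gives $\mathcal E(\phi)=0$ and hence $\phi=0$. Thus $|\eta|\le M$ everywhere.

It follows that $\eta$ is normalizable and that $H\eta=g$. Since $HP_{t/2}$ has operator norm at most $C/t$, Eq. (24) gives

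$$
\|P_tg\|=\|HP_{t/2}P_{t/2}\eta^\perp\|\le Ct^{-1-\nu/2}.
$$

Any bounded function of zero charge that vanishes at infinity is a uniform limit of such $g$. Applying Eq. (24) to the difference, we conclude that

$$
\lim_{t\to\infty}t^{\nu/2}\|P_tg\|=0\quad\text{if $g$ is bounded, vanishes at infinity, and }\langle1,g\rangle=0 .\tag{25}
$$

### C. Late-time behavior

By Eq. (25), all localized sources of the same charge relax in the same way at leading order. It is therefore enough to follow one convenient function. We take

$$
U(t)=1-G(x),\qquad x=\frac{\rho^2}{4t},\qquad G(x)=\frac1{\Gamma(\nu+1)}\int_0^xs^\nu e^{-s}ds .
$$

This function is twice continuously differentiable in $\mathbf z$ and has Gaussian decay. Being radial, it satisfies all the junction conditions exactly, whatever the angles.

On radial functions,

$$
H=-\partial_\rho^2+\frac{2\nu+1}{\rho}\partial_\rho-\frac{2h}{w\rho}\partial_\rho .
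$$

Because $xG''=(\nu-x)G'$, the first two terms acting on $U$ cancel $\partial_tU$. Hence

$$
(\partial_t+H)U=S,\qquad S=\frac{h}{tw}\,\frac{x^\nu e^{-x}}{\Gamma(\nu+1)}\ge0 ,
$$

and for $t>T>0$

$$
U(t)=P_{t-T}U(T)+\int_T^tP_{t-s}S(s)\,ds .\tag{26}
$$

We project this equation orthogonally to the constants and examine its three terms.

*The left side.* Rescale $\rho$ by $\sqrt t$ and use Eq. (20) with monotone convergence. This gives

$$
\lim_{t\to\infty}t^\nu\|1-U(t)\|^2=\frac{\omega}{2\cdot4^\nu}\int_0^\infty G^2x^{-1-\nu}dx .
$$

Integration by parts evaluates the integral as

$$
\int_0^\infty G^2x^{-1-\nu}dx=\frac{2}{\nu\Gamma(\nu+1)}\int_0^\infty Ge^{-x}dx=\frac{2^{-\nu}}{\nu\Gamma(\nu+1)} .
$$

The same rescaling gives $\langle1,1-U(t)\rangle\le Ct^{-\nu}$. The projection therefore changes the squared norm only by $O(t^{-2\nu})$, and

$$
\lim_{t\to\infty}t^\nu\|U(t)^\perp\|^2=D\equiv\frac{8^{-\nu}\omega}{2\nu\Gamma(\nu+1)} .
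$$

It also follows that $Z_T\equiv\langle1,U(T)\rangle$ tends to $Z$ as $T\to\infty$.

*The integral.* Let $\delta=\min(1/2,\nu/4)$. Since $w^{-1}\le C\rho^{-2\delta}$, we have $S\le Ct^{-1-\delta}x^{\nu-\delta}e^{-x}$. Together with Eq. (20) and $\nu>2\delta$, this implies

$$
\|S(t)\|_\infty\le Ct^{-1-\delta},\qquad \|S(t)\|\le Ct^{-1-\delta-\nu/2}.
$$

For $s<t/2$ we combine the first bound with Eq. (24), and for $s>t/2$ we use the second. For $t\ge2T$ we obtain

$$
\left\|\int_T^tP_{t-s}S(s)^\perp ds\right\|\le C\,T^{-\delta}t^{-\nu/2},
$$

with $C$ independent of $T$.

*The initial term.* Let $J$ be any bounded source that vanishes at infinity and has $\langle1,J\rangle=1$. Eq. (25) applies to $g=U(T)-Z_TJ$. At fixed $T$, the term $P_{t-T}U(T)^\perp$ thus equals $Z_TP_{t-T}J^\perp$, up to an error of norm $o(t^{-\nu/2})$.

Combining the three results, we have for each $T$

$$
\limsup_{t\to\infty}\left|Z_T\,t^{\nu/2}\|P_tJ^\perp\|-\sqrt D\right|\le CT^{-\delta}.
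$$

Letting $T\to\infty$ gives $t^\nu\|P_tJ^\perp\|^2\to D/Z^2$, independently of the shape of $J$.

For a point source take $J=p_1(0,\cdot)$, which has unit charge. By Eqs. (22) and (26), and because $S\ge0$,

$$
0\le J\le CP_2\mathbf 1_{K_1}\le CP_2U(1)\le CU(3).
$$

So $J$ is bounded and vanishes at infinity. Since $\|P_tJ^\perp\|^2=p_{2t+2}(0,0)-1/Z$, we arrive at

$$
p_t(0,0)=\frac1Z+\frac{\omega}{Z^2}\,\frac{(4t)^{-\nu}}{2\nu\Gamma(\nu+1)}\,\big[1+o(1)\big],\qquad t\to\infty .\tag{27}
$$

### D. The force law

Karamata's theorem [18] states that if the Laplace transform of a positive measure behaves as $at^{-\nu}$ at large $t$, then the weight of $[0,\lambda]$ behaves as $a\lambda^\nu/\Gamma(\nu+1)$ at small $\lambda$. The total weight of the KK modes lighter than $m$ is therefore

$$
\mu\big((0,m]\big)=\frac{\omega}{Z^2}\,\frac{(m/2)^{2\nu}}{2\nu\Gamma(\nu+1)^2}\,\big[1+o(1)\big],\qquad m\to0 .\tag{28}
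$$

To obtain the potential, insert in Eq. (21) the identity

$$
e^{-mr}=\frac r{2\sqrt\pi}\int_0^\infty t^{-3/2}e^{-r^2/4t}e^{-m^2t}\,dt .
$$

By Eq. (22), the range $t<1$ contributes an exponentially small amount at large $r$. In the range $t>1$ we rescale $t$ by $r^2$ and use Eq. (27) with dominated convergence. The transform sends $(4t)^{-\nu}$ to $\pi^{-1/2}\Gamma(\nu+\frac12)r^{-2\nu}$. Restoring $L$ in the correction, we reach the main result.

*For every $n$, every configuration of Sec. II, and every field obeying Eqs. (4) and (9),*

$$
\begin{aligned}
V(r)&=\frac1{4\pi Zr}\left[1+\mathcal C\left(\frac Lr\right)^{2\nu}+o(r^{-2\nu})\right],\\[4pt]
\mathcal C&=\frac{\Gamma(\nu+\frac12)}{2\sqrt\pi\,\nu\,\Gamma(\nu+1)\,B(n,2\nu)}\;\frac1{|\Omega|}\int_\Omega|\mathbf v|^{2\nu}d^{n-1}v .
\end{aligned}\tag{29}
$$

For the scalars of Eq. (10), the exponent is $\nu=1-2(n+3)\xi$.

The case $n=1$ provides a check. There the Bessel modes give $d\mu=2\,dm^2/[\pi^2m^2(J_\nu^2(m)+Y_\nu^2(m))]$. Its small-$m$ limit agrees with Eq. (28) for $\omega=1$ and $Z=1/(2\nu)$.

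For the graviton, $\nu=1$ and the integral is elementary. The barycentric coordinates $\beta_i$ on $\Omega$ have averages $\overline{\beta_i\beta_j}=(1+\delta_{ij})/[n(n+1)]$, and $B(n,2)=1/[n(n+1)]$. Hence $\mathcal C=\frac14\left(\sum_i|\mathbf v_i|^2+|\sum_i\mathbf v_i|^2\right)$.

Between static masses, a massive spin-two field couples through $T_{\mu\nu}T^{\mu\nu}-\frac13T^2$, and the massless one through $T_{\mu\nu}T^{\mu\nu}-\frac12T^2$. The continuum thus carries a relative factor $4/3$, and the potential due to spin-two exchange is

$$
V_N(r)=-\frac{G_Nm_1m_2}{r}\left[1+\frac{L^2}{3r^2}\left(\sum_{i=1}^n|\mathbf v_i|^2+\Big|\sum_{i=1}^n\mathbf v_i\Big|^2\right)+o(r^{-2})\right].\tag{30}
$$

For the standard configurations this gives:

| Configuration | Coefficient of $L^2/r^2$ |
|---|---|
| One brane in AdS$_5$ | $2/3$, as found in Ref. [11] |
| $n$ orthogonal branes of equal tension [2] | $2n^2/3$ |
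| Two 4-branes in AdS$_6$ [3,6] | $2+\frac23\left(\tan^2\alpha_1-\tan\alpha_1\tan\alpha_2+\tan^2\alpha_2\right)$ |

## V. Discussion

We have determined how the KK continuum acts at long distances on an intersection of branes in AdS. For gravity the relative correction is always of order $L^2/r^2$, and the number of branes and their angles affect only the coefficient. Since $\mathbf e\cdot\mathbf v_i=1$, this coefficient is at least $n(n+1)/3$. At fixed $L$, an intersection therefore departs from Newton's law more strongly than a single brane does.

In six dimensions the correction exceeds the estimate of Ref. [3] by three powers of $r/L$. That estimate and the related one in Ref. [6] rest on approximate modes near the intersection. The derivation of Eq. (27) shows that the weight of the light modes is instead set at distances $\rho\sim1/m$, through the angular integral $\omega$.

The exponent has a natural holographic reading. Far from the apex, the six-dimensional patch approaches a wedge of the kind proposed in Ref. [19] to be dual to a four-dimensional conformal theory. Such a theory corrects the Newtonian potential at order $1/r^3$ [20]. This interpretation played no part in the derivation.

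The results of Sec. III also change the prospects for placing the standard model in this bulk. Tuned scalars are localized and stable. Fermions can supply several chiral families from one bulk field. A photon localized by masses and curvature couplings always brings negative-energy configurations, so the absence of transverse tachyons does not establish its stability, and gauge fields need another mechanism.

Three questions remain open. Eq. (30) accounts for spin-two exchange only, and we have not analyzed whether scalar metric perturbations, including fluctuations of the branes, add to the force. We have not included curvature couplings concentrated where the branes cross. Finally, for $n\ge4$ we have not excluded additional stable zero modes in the range $b<h<n/2-2$. That range does not overlap the one in which Eqs. (27)–(30) were derived.
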